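\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A Short Proof of Exponential Mixing by Orthogonal Non-Monotonic Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alternating two tent-shaped shears in perpendicular directions gives a simple model of laminar mixing on the torus. Myers Hill, Sturman and Wilson proved that this model is hyperbolic over an explicit parameter region, and that it is Bernoulli and exponentially mixing over smaller windows. We give a short, self-contained proof of these results, which establishes all three properties over the whole region. Ergodicity follows from the observation that an invariant function must have bounded variation, which hyperbolicity forbids unless the function is constant. The mixing rate and the Bernoulli property both follow from one estimate for integrals over line segments. The proof needs no invariant manifolds, Young towers or case analysis.
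\end{abstract}

\section{Introduction}

\subsection{Background}

A time-periodic incompressible flow on $\tor=\R^2/\Z^2$ is described by its period map $H$, which preserves the Lebesgue measure $\mu$. How well the flow stirs is measured by the decay of the correlations
\[ \Cor_n(\phi,\psi)=\int(\phi\circ H^n)\,\psi\d\mu-\int\phi\d\mu\int\psi\d\mu . \]
Models built from piecewise linear shears are among the few for which this decay can be proved. When the shears are non-monotonic, as in \citet{CG}, material lines are folded as well as stretched, and one has to show that the folding does not keep them from spreading.

\citet{MSW22} did this for a family of maps composing two non-monotonic shears. They grow the images of local invariant manifolds, follow long segments through a list of geometric cases, and deduce the Bernoulli property from the theory of \citet{KS}. Exponential mixing then comes from the scheme of \citet{CZ}, which rests on the towers of \citet{Young}. Both steps need stretching to beat folding in a single iterate, and this restricts the parameters. For symmetric shears of large amplitude, \citet{ELM} prove exponential mixing by combining a geometric lemma with the spectral theory of \citet{DL}, and \citet{LM} obtain quantitative rates using anisotropic norms. Earlier general results on piecewise hyperbolic area-preserving maps include \citet{Chernov92}, \citet{Liverani} and \citet{LW}. The proof below is independent of all these theorems.

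\subsection{Statement of results}

For $0<\eta<1$ let $t_\eta$ be the continuous $1$-periodic function equal to $\min\{s/(1-\eta),(1-s)/\eta\}$ for $0\le s\le1$. Given $0<\xi,\eta<1$, define homeomorphisms of $\tor$ by
\[ F(x,y)=(x+t_\eta(y),\,y),\qquad G(x,y)=(x,\,y+t_\xi(x)),\qquad H=G\circ F. \]

\begin{thm}\label{thm:main}
Suppose that
\begin{equation}\label{eq:param}
4\eta(1-\xi)<1\quad\text{and}\quad 4\xi(1-\eta)<1 .
\end{equation}
\begin{enumerate}[(i)]
\item The Lyapunov exponents of $H$ are non-zero almost everywhere.
\item $H$ has the Bernoulli property.
\item For each $0<\gamma\le1$ there are $c_1,c_2>0$ such that $|\Cor_n(\phi,\psi)|\le c_1e^{-c_2n}\|\phi\|_{C^\gamma}\|\psi\|_{C^\gamma}$ for all $\gamma$-H\"older observables $\phi,\psi$ and all $n\ge0$.
\end{enumerate}
\end{thm}

This contains the main theorem of \citet{MSW22}, Theorem 6 in the arXiv version. That theorem gives (i) on $\mathcal P'=\{\xi\le\eta\le1-\xi,\ 4\eta(1-\xi)<1\}$, and gives (ii) and (iii) on windows $\mathcal B$ and $\mathcal E$ with $\mathcal E\subset\mathcal B\subset\mathcal P'$. Since $\xi\le\eta$ implies $\xi(1-\eta)\le\eta(1-\xi)$, all of $\mathcal P'$ satisfies \eqref{eq:param}. Along the diagonal $\xi=\eta$, the window $\mathcal B$ ends at $\eta\approx0.2389$, while \eqref{eq:param} excludes only $\eta=1/2$. The region \eqref{eq:param} is the one over which \citet{MSW23} expected exponential mixing.

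Section \ref{sec:outline} describes the method and states the results we quote. Sections \ref{sec:hyp} to \ref{sec:bern} contain the proof, and section \ref{sec:disc} comments on its scope.

\section{Proof Outline}\label{sec:outline}

The parameters enter only in section \ref{sec:hyp}, where we find a quadratic form that increases along orbits. The use of such forms follows \citet{Lewowicz} and \citet{Wojtkowski}.

In section \ref{sec:erg} we show that eigenfunctions are constant. The argument of \citet{Hopf}, run for a finite time, links $z$ to $z+h$ for all $z$ outside a set of measure $O(|h|)$. The usual way forward is Sinai's method, which requires a finer $o(|h|)$ estimate \citep[see][]{LW}. We note instead that $O(|h|)$ already makes an eigenfunction a function of bounded variation. Its level curves then have finite length on average, and this is incompatible with their being stretched in forward or backward time. We have not found this shortcut in the literature.

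In section \ref{sec:rate} we obtain the rate from an inequality in the style of \citet{DF} and \citet{LY}. Our seminorms are pared-down versions of those of \citet{DL}. Since $H$ is piecewise affine, we need no test functions, and we only compare a segment with its own translates. The growth lemma is a standard type of estimate \citep[see][]{Chernov99}, and relies on the slow growth of complexity for planar piecewise affine maps \citep[compare][]{Buzzi}. In section \ref{sec:bern} the same inequality gives the Bernoulli property.

We quote three classical facts about an invertible measure-preserving map $T$ of a Lebesgue probability space.
\begin{enumerate}[label={\bfseries (T\arabic*):},leftmargin=*]
\item Let $A^n(z)$ be the cocycle over $T$ generated by a bounded measurable function with values in $\mathrm{SL}(2,\R)$. At almost every $z$ the limit $\chi(z)=\lim\frac1n\log\|A^n(z)\|$ exists, and $\frac1n\log|A^n(z)v|$ tends to $\chi(z)$ or $-\chi(z)$ for each $v\ne0$ \citep{Oseledets}.
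\item If every $L^2$ eigenfunction of $T$ is constant, then $\frac1N\sum_{n<N}|\Cor_n(\phi,\psi)|\to0$ for all $\phi,\psi\in L^2$ \citep[Chapter 1]{Walters}.
\item Let $\alpha$ be a finite generating partition and $\alpha_m=\bigvee_{k=0}^{m-1}T^{-k}\alpha$. If
\[ \beta(n)=\sup_{m\ge1}\sum_{A,B\in\alpha_m}\big|\mu(A\cap T^{-(m+n)}B)-\mu(A)\mu(B)\big| \]
tends to $0$, then $T$ is isomorphic to a Bernoulli shift \citep{FO}.
\end{enumerate}

We assume \eqref{eq:param} throughout. The letter $C$ denotes constants depending only on $(\xi,\eta)$, and $C_n$ denotes constants that may also depend on $n$.

\section{Establishing hyperbolicity}\label{sec:hyp}

At their corners we differentiate $t_\eta$ and $t_\xi$ from the right. Then $DF$, $DG$, $DH_z=DG_{F(z)}DF_z$ and the cocycle $DH^n_z$, $n\in\Z$, are defined at \emph{every} point. The values of $DH$ are the four matrices
\[ M=\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad a\in\Big\{\frac1{1-\eta},-\frac1\eta\Big\},\quad b\in\Big\{\frac1{1-\xi},-\frac1\xi\Big\}. \]
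For a tangent vector $v=(x,y)$ put $X=x+2\xi y$, $Y=2(1-\xi)y-x$ and $Q(v)=XY$.

\begin{prop}\label{prop:hyp}
There are $\delta,c>0$ and $\lambda>1$ such that, for each $M$, all $z$ and $v$, and all $n\ge0$,
\begin{gather}
Q(Mv)-Q(v)\ge\delta\max\{|v|^2,|Mv|^2\},\label{eq:Q}\\
|DH^n_zv|\ge c\lambda^n|v|\ \text{ if }Q(v)\ge0,\qquad |DH^{-n}_zv|\ge c\lambda^n|v|\ \text{ if }Q(v)\le0.\label{eq:exp}
\end{gather}
\end{prop}

\begin{proof}
The cone $Q\ge0$ consists of the multiples of $(k,1)$ with $-2\xi\le k\le2(1-\xi)$. For such $k$, \eqref{eq:param} gives
\[ k+\frac1{1-\eta}>\frac1{2(1-\eta)}\qquad\text{and}\qquad k-\frac1\eta<-\frac1{2\eta}. \]
So $DF$ sends $(k,1)$ to a multiple of $(1,m)$ with $-2\eta<m<2(1-\eta)$. By the same computation with $\xi$ and $\eta$ exchanged, $DG$ sends $(1,m)$ to a multiple of $(k',1)$ with $-2\xi<k'<2(1-\xi)$.

Hence, in the coordinates $(X,Y)$, one of $\pm M$ is a matrix $\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ with positive entries and $ps-qr=1$. The form
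\[ Q(Mv)-Q(v)=prX^2+2qrXY+qsY^2 \]
has determinant $qr>0$, so it is positive definite. This proves \eqref{eq:Q}.

Let $Q(v)\ge0$ and $v_n=DH^n_zv$. As $|Q(v_n)|\le5|v_n|^2$, \eqref{eq:Q} gives $Q(v_1)\ge\delta|v|^2$ and $Q(v_{n+1})\ge(1+\delta/5)Q(v_n)$. The first half of \eqref{eq:exp} follows with $\lambda^2=1+\delta/5$. For the second half, replace $Q$ by $-Q$ and $M$ by $M^{-1}$.
\end{proof}

Theorem \ref{thm:main}(i) follows at once from \eqref{eq:exp} and \textbf{(T1)}.

Call $v$ \emph{unstable} if $Q(v)\ge0$ and \emph{stable} if $Q(v)\le-\delta|v|^2$. Vertical vectors are unstable. The form $Q$ is negative at $(1,0)$ and at both vectors $(-a,1)$, and we decrease $\delta$ so that these are stable. By \eqref{eq:Q}, each $M$ preserves unstable vectors and each $M^{-1}$ preserves stable vectors. The angle between stable and unstable directions is bounded below, so
\begin{equation}\label{eq:split}
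|h^s|,|h^u|\le C|h^s+h^u|\qquad\text{for stable $h^s$ and unstable $h^u$.}
\end{equation}
If $DH^n_zv$ is horizontal then $DH^k_zv$ is stable for $0\le k\le n$. If $DH^{-n}_zv$ is vertical then $DH^{-k}_zv$ is unstable for $0\le k\le n$. In these two cases \eqref{eq:exp} gives, respectively,
\begin{equation}\label{eq:contr}
|DH^k_zv|\le C\lambda^{-k}|v|,\qquad |DH^{-k}_zv|\le C\lambda^{-k}|v|\qquad(0\le k\le n).
\end{equation}

\subsection*{Cells}

Call a subset of $\tor$ \emph{small} if it is the projection of a convex planar set of diameter less than $1/2$. A lift of one small set meets at most one lift of another, so the intersection of two small sets is small.

Cut $\tor$ into open rectangles $R$ along $L$ horizontal and vertical circles, among them $x=0$, $x=1-\xi$, $y=0$ and $y=1-\eta$. Take this grid so fine that all the parallelograms $F^{-1}(R)$ and $G(R)$ are small. The sets $F^{-1}(R)$ are the \emph{$1$-cells}, and $H$ maps $F^{-1}(R)$ affinely onto $G(R)$. An \emph{$n$-cell} is a non-empty set $\bigcap_{k=0}^{n-1}H^{-k}(A_k)$, where the $A_k$ are $1$-cells. By induction, $H^n$ is affine on each $n$-cell $A$, and both $A$ and $H^n(A)$ are small.

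The complement $S$ of the $1$-cells is a union of $L$ simple closed polygonal curves, whose edges have the stable directions $(1,0)$ and $(-a,1)$. The complement of the $n$-cells is $S_n=\bigcup_{k=0}^{n-1}H^{-k}(S)$. Since $H$ is a piecewise affine homeomorphism,
\begin{equation}\label{eq:curves}
S_n\text{ is a union of $Ln$ simple closed polygonal curves with stable edges.}
\end{equation}

\section{Establishing ergodicity}\label{sec:erg}

An \emph{eigenfunction} is a measurable $\psi:\tor\to\mathbb C$ satisfying $\psi\circ H=\zeta\psi$ almost everywhere, for some constant $\zeta$ with $|\zeta|=1$.

\begin{prop}\label{prop:erg}
Every eigenfunction is constant almost everywhere. In particular $H$ is ergodic.
\end{prop}

The first of two lemmas bounds the variation of an eigenfunction. The second shows that variation cannot stay bounded under iteration.

\begin{lemma}\label{lem:hopf}
Every bounded eigenfunction satisfies $\|\psi(\cdot+h)-\psi\|_{L^1}\le C|h|\,\|\psi\|_{L^\infty}$ for all $h\in\R^2$.
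\end{lemma}

\begin{proof}
Fix $h$ and $n\ge1$. For each $z$ there is a unique splitting $h=h^s+h^u$ with $DH^n_zh^s$ horizontal and $DH^{-n}_{z+h}h^u$ vertical. Put
\[ w(z)=z+h^s=(z+h)-h^u. \]
By \eqref{eq:split} and \eqref{eq:contr} there is $K$, depending only on $(\xi,\eta)$, such that $DH^k_zh^s$ and $DH^{-k}_{z+h}h^u$ have length at most $K\lambda^{-k}|h|$ for $0\le k\le n$.

Let $S^*=S\cup H(S)$. Let $\Omega$ be the set of $z$ such that, for every $k\in\Z$, both $H^k(z)$ and $H^k(z+h)$ are at distance more than $K\lambda^{-|k|}|h|$ from $S^*$. This set does not depend on $n$. The $r$-neighbourhood of $S^*$ has measure at most $Cr$, so summing over $k$ gives $\mu(\tor\setminus\Omega)\le C|h|$.

Take $z\in\Omega$ and write $w=w(z)$. By induction on $k\le n$, the map $H^k$ sends the segment from $z$ to $z+h^s$ onto the segment from $H^k(z)$ to $H^k(z)+DH^k_zh^s$, which is too short to reach $S^*$. Hence $DH^n_w=DH^n_z$, and $H^n(w)$ is within $K\lambda^{-n}|h|$ of $H^n(z)$. In the same way $DH^{-n}_w=DH^{-n}_{z+h}$, and $H^{-n}(w)$ is within $K\lambda^{-n}|h|$ of $H^{-n}(z+h)$.

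It follows that $w$ determines the splitting of $h$, and so determines $z$. Thus $z\mapsto w(z)$ is injective on $\Omega$. It is also a translation on each of finitely many Borel pieces, so it maps $\Omega$ onto its image preserving $\mu$.

Choose a Lipschitz $\phi$ with $\|\psi-\phi\|_{L^1}\le\varepsilon$. For almost every $z\in\Omega$,
\[ |\psi(z)-\psi(w)|=|\psi(H^nz)-\psi(H^nw)|\le|\psi-\phi|(H^nz)+|\psi-\phi|(H^nw)+K\Lip(\phi)\lambda^{-n}|h|. \]
We bound $|\psi(z+h)-\psi(w)|$ likewise, using $H^{-n}$. Adding and integrating,
\[ \int_\Omega|\psi(z+h)-\psi(z)|\d\mu(z)\le4\varepsilon+2K\Lip(\phi)\lambda^{-n}|h|. \]
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that this integral vanishes. The complement of $\Omega$ contributes at most $C|h|\,\|\psi\|_{L^\infty}$.
\end{proof}

For a bounded real function $u$, consider the distribution $\nabla^\perp u=(\partial_yu,-\partial_xu)$. If it is a finite vector measure, let $\Var(u)$ be its total variation. Otherwise set $\Var(u)=\infty$.

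\begin{lemma}\label{lem:bv}
If $\sup_{n\in\Z}\Var(u\circ H^n)<\infty$, then $u$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Write $\nabla^\perp u=\tau\nu$, where $\nu$ is a finite positive measure and $\tau$ is a Borel field of unit vectors. Let $T$ be one of the shears $F^{\pm1},G^{\pm1}$. We claim that $\nabla^\perp(u\circ T^{-1})=T_*\big((DT\,\tau)\,\nu\big)$, which means that
\begin{equation}\label{eq:chain}
-\int u\,(\nabla^\perp\omega)\circ T\d\mu=\int(\omega\circ T)\,DT\,\tau\d\nu\qquad\text{for all smooth }\omega.
\end{equation}
For a shear with a smooth profile this is the chain rule for distributions. Now replace the profile $t$ of $T$ by $\int t(\cdot+\varepsilon s)\rho(s)\d s$, where $\rho$ is a smooth probability density supported in $(0,1)$. As $\varepsilon\downarrow0$ these profiles converge uniformly to $t$, and their derivatives converge boundedly, at every point, to the right derivative of $t$. So \eqref{eq:chain} follows by dominated convergence.

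Iterating the claim gives $\nabla^\perp(u\circ H^{-n})=H^n_*\big((DH^n\tau)\,\nu\big)$ for all $n\in\Z$. Every vector satisfies one of the two conditions in \eqref{eq:exp}, so for $n\ge0$
\[ \Var(u\circ H^{-n})+\Var(u\circ H^n)=\int\big(|DH^n\tau|+|DH^{-n}\tau|\big)\d\nu\ge c\lambda^n\nu(\tor). \]
The left side is bounded, hence $\nu=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
Replacing $\psi$ by $\psi/(1+|\psi|)$, we may assume $|\psi|\le1$. Each $\psi\circ H^n=\zeta^n\psi$ is an eigenfunction, so by Lemma \ref{lem:hopf} its difference quotients have $L^1$ norm at most $C$. Taking weak limits, its partial derivatives are measures of total variation at most $C$. Lemma \ref{lem:bv} therefore applies to the real and imaginary parts of $\psi$.
\end{proof}

\section{Rate of mixing}\label{sec:rate}

An \emph{unstable segment} $W$ is a small open line segment with unstable direction. We write $|W|$ for its length and $\int_W$ for integration by arc length. For a bounded Borel function $\phi:\tor\to\R$ define
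\[ |\phi|_0=\sup_W\Big|\int_W\phi\Big|,\qquad |\phi|_1=\sup_W\frac1{|W|^{1/2}}\Big|\int_W\phi\Big|,\qquad |\phi|_2=\sup_{h\ne0}\frac{|\phi(\cdot+h)-\phi|_0}{|h|^{1/2}}, \]
with suprema over unstable segments. Put $\|\phi\|=|\phi|_1+\kappa|\phi|_2$, where $0<\kappa\le1$ will be fixed after Lemma \ref{lem:LY}. Note that $|\phi|_0\le|\phi|_1\le\sup|\phi|$ and $\|\phi\|\le C\|\phi\|_{C^1}$. By \eqref{eq:curves}, each $W$ meets $S_n$ in a finite set, so changing $\phi$ on $S_n$ changes none of these seminorms. Integration by parts along vertical circles gives
\begin{equation}\label{eq:pair}
\Big|\int\phi\psi\d\mu\Big|\le C|\phi|_0\|\psi\|_{C^1}.
\end{equation}

\begin{prop}\label{prop:rate}
There is $0<\theta<1$ such that $\|\phi\circ H^n\|\le C\theta^n\|\phi\|$ for all $n\ge0$ and all $\phi$ of mean zero.
\end{prop}

If an $n$-cell $A$ meets $W$, then $W\cap A$ and $W_A=H^n(W\cap A)$ are unstable segments. Write $J_A=|W_A|/|W\cap A|\ge c\lambda^n$ for the stretching factor, and let $Z_n(W)=\sum_AJ_A^{-1}$, summed over the $n$-cells that meet $W$.

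\begin{lemma}[Growth Lemma]\label{lem:growth}
For each $n\ge1$ there is $\ell_n>0$ such that $Z_n(W)\le Cn\lambda^{-n}$ whenever $|W|\le\ell_n$. Moreover $Z_n(W)\le C$ for all $n$ and $W$.
\end{lemma}

\begin{proof}
Subdivide each curve in \eqref{eq:curves} into at least four small edges. Non-adjacent edges of a simple curve lie a positive distance apart. So a short enough $W$ meets at most two edges of each curve, each in at most one point. It therefore meets at most $2Ln+1$ of the $n$-cells, which gives the first claim.

Fix $m$ so that $Z_m(W)\le1/2$ whenever $|W|\le\ell_m$. As there are finitely many $m$-cells, $Z_m(W)\le\frac12+C|W|$ for every $W$. Hence
\[ Z_{n+m}(W)=\sum_AJ_A^{-1}Z_m(W_A)\le\tfrac12Z_n(W)+C|W|. \]
Since $Z_1,\dots,Z_m$ are bounded, the second claim follows.
\end{proof}

The next lemma estimates $\phi\circ H^n$. We allow $\phi$ to depend on the cell, which does not affect the proof and will give the Bernoulli property.

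\begin{lemma}\label{lem:LY}
Given a bounded Borel function $\phi_A$ for each $n$-cell $A$, let $\Phi=\phi_A\circ H^n$ on $A$, and let $m_i=\max_A|\phi_A|_i$. Then
\begin{enumerate}[(a)]
\item $|\Phi|_0\le Cm_0$,
\item $|\Phi|_1\le C(n\lambda^{-n})^{1/2}m_1+C_nm_0$,
\item $|\Phi|_2\le C\lambda^{-n/2}m_2+C_nm_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int_W\Phi=\sum_AJ_A^{-1}\int_{W_A}\phi_A$, so (a) follows from Lemma \ref{lem:growth}. When $|W|>\ell_n$, the bound required for (b) follows from (a). When $|W|\le\ell_n$, it follows from Lemma \ref{lem:growth} and the Cauchy--Schwarz inequality:
\[ \Big|\int_W\Phi\Big|\le m_1\sum_AJ_A^{-1/2}|W\cap A|^{1/2}\le m_1Z_n(W)^{1/2}|W|^{1/2}. \]

For (c) we compare $\int_W\Phi$ with $\int_{W+h}\Phi$. By (a) we may assume that $|h|$ is below any fixed constant. For each $n$-cell $A$, let $M_A$ be the derivative of $H^n$ on $A$, and split $h=h^s_A+h^u_A$ with $M_Ah^s_A$ horizontal and $h^u_A$ parallel to $W$. By \eqref{eq:split} and \eqref{eq:contr}, $|h^s_A|,|h^u_A|\le C|h|<1/2$ and $|M_Ah^s_A|\le C\lambda^{-n}|h|$. The set
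\[ V_A=\{z\in W\cap A:\ z+h^s_A\in(W+h)\cap A\} \]
is an intersection of two small segments, so it is a segment or empty. We match $V_A\subset W$ with $V_A+h^s_A\subset W+h$. Their images under $H^n$ differ by the translation $M_Ah^s_A$, so
\[ \Big|\int_{V_A+h^s_A}\Phi-\int_{V_A}\Phi\Big|\le J_A^{-1}m_2\big(C\lambda^{-n}|h|\big)^{1/2}. \]
By Lemma \ref{lem:growth}, these terms sum to at most $C\lambda^{-n/2}m_2|h|^{1/2}$.

The unmatched parts of $W$ and $W+h$ consist of at most four segments in each $n$-cell. An unmatched point lies within $C|h|$ of $S_n$ or of an endpoint of $W$ or $W+h$. The finitely many edges of $S_n$ are uniformly transverse to $W$, so each unmatched segment has length at most $C_n|h|$. Together these segments contribute at most $C_n|\Phi|_1|h|^{1/2}$, and $|\Phi|_1\le C_nm_1$ by (b).
\end{proof}

Fix $n=N$ so large that the first coefficients in (b) and (c) are at most $1/4$. Then fix $\kappa$ so that $\kappa C_N\le1/4$, with $C_N$ as in (c). For $n=N$ we obtain $\|\Phi\|\le\frac12m_1+\frac14\kappa m_2+Cm_0$, and so
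\begin{equation}\label{eq:LY}
\|\Phi\|\le\tfrac34\max_A\|\phi_A\|+C\max_A|\phi_A|_0 .
\end{equation}
Write $U\phi=\phi\circ H$ and take all the $\phi_A$ equal. For all $n,q\ge0$ we get
\begin{equation}\label{eq:iter}
|U^n\phi|_0\le C|\phi|_0,\qquad \|U^{qN}\phi\|\le(\tfrac34)^q\|\phi\|+C|\phi|_0,\qquad \|U^n\phi\|\le C\|\phi\|.
\end{equation}
The first bound is (a), and the second comes from iterating \eqref{eq:LY}. The third follows from the second, together with (b) and (c) for $n<N$.

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Let $\varepsilon>0$. Let $P$ be convolution with a two-dimensional Fej\'er kernel $\rho$, of degree so high that $\int_{[-1/2,1/2]^2}\rho(h)|h|^{1/2}\d h\le\kappa\varepsilon$. Since $P\phi$ is an average of translates of $\phi$,
\[ |P\phi|_0\le|\phi|_0\qquad\text{and}\qquad|\phi-P\phi|_0\le\varepsilon\|\phi\|. \]
The operator $P$ sends functions of mean zero into a finite-dimensional space $E$ of trigonometric polynomials of mean zero, on which $|\cdot|_0$ is a norm. In the basis of sines and cosines, the matrix entries of $PU^n:E\to E$ are fixed multiples of the correlations between basis functions. By Proposition \ref{prop:erg} and \textbf{(T2)}, we can choose $n\ge1$ making all these entries so small that $|PU^n\psi|_0\le\varepsilon|\psi|_0$ for all $\psi\in E$.

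For $\phi$ of mean zero, \eqref{eq:iter} now gives
\[ |U^n\phi|_0\le|(1-P)U^n\phi|_0+|PU^n(1-P)\phi|_0+|PU^nP\phi|_0\le C\varepsilon\|\phi\|, \]
and therefore
\[ \|U^{qN+n}\phi\|\le(\tfrac34)^q\|U^n\phi\|+C|U^n\phi|_0\le C\big((\tfrac34)^q+\varepsilon\big)\|\phi\|. \]
Here $C$ does not depend on $\varepsilon$, $n$ or $q$. Taking $\varepsilon$ small and $q$ large, some positive power of $U$ contracts $\|\cdot\|$ by a factor $1/2$ on functions of mean zero. With the last bound in \eqref{eq:iter}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Proposition \ref{prop:rate} and \eqref{eq:pair} give $|\Cor_n(\phi,\psi)|\le C\theta^n\|\phi\|_{C^1}\|\psi\|_{C^1}$. If $\phi$ and $\psi$ have $C^\gamma$ norm at most $1$, mollifying them at scale $r\le1$ gives $|\Cor_n(\phi,\psi)|\le C(r^\gamma+r^{-2}\theta^n)$. Take $r=\theta^{n/3}$.
\end{proof}

\section{Establishing the Bernoulli property}\label{sec:bern}

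By \textbf{(T3)}, the following proposition gives Theorem \ref{thm:main}(ii) and completes the proof.

\begin{prop}
The partition into $1$-cells is generating and satisfies $\beta(n)\le C\theta^n$.
\end{prop}

\begin{proof}
Suppose that $H^k(z)$ and $H^k(z')$ lie in the same $1$-cell for every $k\in\Z$, and let $v_k$ be the vector of length less than $1/2$ that joins them. Cells and their images are small, so $v_k=DH^k_zv_0$. By \eqref{eq:exp}, $v_0=0$. Thus itineraries separate the points of a set of full measure, and the partition is generating.

Let $\mathcal G_m$ be the set of Borel functions $g$ with $|g|\le2$ that are constant on each $m$-cell, with $\mathcal G_0$ consisting of constants. Put $b_q=\sup\{\|g\|:g\in\mathcal G_{qN}\}$, so that $b_0\le2$. Away from $S_{(q+1)N}$, a function in $\mathcal G_{(q+1)N}$ has the form $g_A\circ H^N$ on each $N$-cell $A$, with $g_A\in\mathcal G_{qN}$. So \eqref{eq:LY} gives $b_{q+1}\le\frac34b_q+C$. Since the sets $\mathcal G_m$ increase with $m$, we have $\|g\|\le C$ for all $m$ and all $g\in\mathcal G_m$.

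Fix $m$ and $n$. For $m$-cells $A$ and $B$ let $\Delta_{AB}=\mu(A\cap H^{-(m+n)}B)-\mu(A)\mu(B)$, and set
\[ g_A=\sum_B\operatorname{sgn}(\Delta_{AB})\big(\mathbf 1_B-\mu(B)\big). \]
Each $g_A$ belongs to $\mathcal G_m$ and has mean zero. Let $\Phi=(U^ng_A)\circ H^m$ on $A$. By \eqref{eq:pair}, Lemma \ref{lem:LY}(a) and Proposition \ref{prop:rate},
\[ \sum_{A,B}|\Delta_{AB}|=\int\Phi\d\mu\le C|\Phi|_0\le C\max_A|U^ng_A|_0\le C\theta^n.\qedhere \]
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The size of the mixing window}

The windows $\mathcal B$ and $\mathcal E$ come from one-step expansion conditions, and the continuity of $H$ lets us avoid these. It is used twice. In Lemma \ref{lem:bv}, composing with $H$ creates no new jumps, so variation is simply transported. In Lemma \ref{lem:growth}, the singularity curves stay simple, so a short segment is cut only $O(n)$ times in $n$ steps. The wider range could probably also be reached by feeding such a complexity bound into the general theories cited in the introduction, at the cost of relying on their much longer proofs.

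Our exponent $c_2$ is not explicit, because \textbf{(T2)} carries no rate. We make no claim on the boundary of \eqref{eq:param}, where one of the matrices $M$ is parabolic. At the cusp $\xi=\eta=1/2$, \citet{MSW23} prove a polynomial bound on correlations.

\subsection{Other shears}

After the cone computation in Proposition \ref{prop:hyp}, the shape of the profiles played no part beyond their being continuous, periodic and piecewise linear. For example, if both profiles have slopes $\pm\alpha$ with $\alpha>2$, then $|k|\le1$ implies $|k\pm\alpha|>1$, and the whole proof applies with $X=y+x$ and $Y=y-x$. The sawtooth map of \citet{ELM}, treated there for large $\alpha$, is therefore Bernoulli and exponentially mixing for every $\alpha>2$.

\end{document}
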